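\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\numberwithin{equation}{section}

\title[Critical exponent with damping and potential]
{Critical exponent for nonlinear damped wave equations with non-negative potential in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical exponent for small solutions of
$(\partial_t^2+D\partial_t-\Delta+V)U=|U|^p$ in $\R^n$, $n\ge2$, when the smooth coefficients $D>0$ and $V\ge0$ behave like $\mu/|x|$ and $\nu/|x|^2$ at infinity. It is the larger of the Strauss exponent in dimension $n+\mu$ and a Fujita type exponent depending on $\nu$, as conjectured by Lai, Liu, Tu and Wang. We assume no radial symmetry, no restriction on the size of $\mu>0$ or $\nu\ge0$, and no relation between $D$ and $V$. The main tool is a weighted Strichartz estimate which records the decay produced by the damping.
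\end{abstract}
\maketitle

\section{Introduction}

This paper concerns small solutions of the Cauchy problem
\begin{align}
&(\partial_t^2+D(x)\partial_t-\Delta+V(x))U=|U|^p\quad\mbox{in }(0,T)\times\R^n,\label{eq}\\
&U(0,x)=\ve f_0(x),\quad \partial_tU(0,x)=\ve f_1(x),\label{data}
\end{align}
where $n\ge2$, $p>1$, and the coefficients decay at the scale invariant rates $D\approx\mu/|x|$ and $V\approx\nu/|x|^2$.

For $D=V=0$, the threshold between blow-up and small data global existence is the Strauss exponent $p_0(n)$, the positive root of
$$(n-1)p(p-1)=2(p+1);$$
see \cite{J,Si,GLS,T}. For $V=0$ and damping of size $|x|^{-\alpha}$ with $0\le\alpha<1$, it is $1+2/(n-\alpha)$, see \cite{ITY}. At the borderline $\alpha=1$ the size of the coefficients matters.

We begin with the known blow-up results. Ikeda and Sobajima \cite{IS} found the shifted exponent $p_0(n+\mu)$ for $D=\mu/|x|$ with small $\mu$. Dai, Kubo and Sobajima \cite{DKS} added the potential $\nu/|x|^2$. For a large class of radial coefficients, Lai, Liu, Tu and Wang \cite{LLTW} proved blow-up below
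\begin{equation}\label{pc}
p_c=\max\Big\{p_0(n+\mu),\ 1+\frac2{n-1+\rho}\Big\},
\end{equation}
where $\rho\ge0$ solves $\rho(\rho+n-2)=\nu$. They conjectured that $p_c$ is the critical exponent.

Much less is known about global existence. Georgiev, Kubo and Wakasa \cite{GKW} proved that $p_0(5)$ is critical for radial solutions in $\R^3$ when
\begin{equation}\label{rel}
D=2w(|x|),\qquad V=-w'+w^2,
\end{equation}
and $w(r)=1/r$ for large $r$. The relation \eqref{rel} factorizes the radial operator. Kato and Kubo \cite{KK} extended this to all $\mu\ge0$, keeping $n=3$, the symmetry and \eqref{rel}. Sobajima \cite{So} obtained global solutions in exterior domains for large $\mu$. Recently Adamson, Metcalfe and Wang \cite{AMW} treated non-radial data for $n=3$, $V=0$ and $D=\mu/(1+|x|)$. They require $p>\max\{p_0(3+\mu),7/3\}$, which reaches $p_c$ only for $\mu\le1/7$.

We prove the conjecture for all $n\ge2$, $\mu>0$ and $\nu\ge0$, for smooth coefficients $D>0$, $V\ge0$. Neither the coefficients nor the data need be radial, and \eqref{rel} is not used.

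The proof extends the weighted Strichartz estimate of Georgiev, Lindblad and Sogge \cite{GLS} to the damped operator. As in their work, we interpolate between an $L^2$ bound and a pointwise bound, and we use their theorem for short times. We decompose in the time frequency. For a fixed frequency the dissipation controls the lower order terms, whatever the size of $\mu$, and the potential affects the exponents only through an elliptic barrier at low frequency. The $L^2$ bound uses the $r^p$ weights of Dafermos and Rodnianski \cite{DR} with the ghost weight of Alinhac \cite{A}, a combination also used in \cite{AMW}. The pointwise bound uses geometric optics, together with commuting vector fields \cite{K} for the rays passing near the origin. The blow-up proof follows the test function method of \cite{LLTW}, with barriers in place of ordinary differential equations.

Some cases are not covered. We do not treat $p=p_c$, nor $p\ge(n+3)/(n-1)$ when $n\ge5$, and our data have compact support. The singular coefficient $\mu/|x|$ is excluded, and the coefficients of \cite{GKW,KK,AMW} are included only when they are smooth or have been smoothed.

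The results are stated in Section 2, and blow-up is proved in Section 3. Sections 4 and 5 contain the linear estimates, which give global existence in Section 6. One kernel estimate is postponed to the appendix.

\section{Formulation of the problem and Results}

Put $r=|x|$, $\jb x=(1+r^2)^{1/2}$, $\tau=t-r$, and
$$P=\partial_t^2+D\partial_t-\Delta+V,\qquad P^*=\partial_t^2-D\partial_t-\Delta+V.$$
Throughout, $D,V\in C^\infty(\R^n)$ satisfy
\begin{gather}
D>0,\quad V\ge0,\quad |\partial^\alpha D|+\jb x|\partial^\alpha V|\le C_\alpha\jb x^{-1-|\alpha|}\ \mbox{ for all }\alpha,\label{H1}\\
\liminf_{r\to\infty}rD\ge\mu>0,\qquad\liminf_{r\to\infty}r^2V\ge\nu\ge0.\label{H2}
\end{gather}
In particular $D\sim\jb x^{-1}$. We fix an even function $\chi\in C_0^\infty((-1,1))$ which is non-increasing on $[0,1]$ and equals $1$ on $[-1/2,1/2]$.

Let $f_0,f_1\in C_0^\infty(\R^n)$ be supported in $r\le R_0$. A solution of \eqref{eq}--\eqref{data} on $[0,T)$ is a function $U\in L^p_{loc}([0,T)\times\R^n)$, supported in $r\le t+R_0$, such that
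\begin{equation}\label{weak}
\iint U\,P^*\Psi=\iint|U|^p\Psi+\ve\int\big\{(f_1+Df_0)\Psi-f_0\partial_t\Psi\big\}\big|_{t=0}\,dx
\end{equation}
for all $\Psi\in C^2_0([0,T)\times\R^n)$. The lifespan $T(\ve)$ is the supremum of the $T$ for which a solution exists. Set
$$d=\min\Big\{\frac{n-1+\mu}2+\frac1p,\ n-1+\rho\Big\},\qquad\gamma=\frac2{p-1}-d,$$
so that $\gamma>0$ exactly when $p<p_c$.

\begin{thm}\label{blow}
Suppose in addition that $rD\to\mu$ and $r^2V\to\nu$ as $r\to\infty$. Let $f_0=0$, $f_1\ge0$, $f_1\not\equiv0$. If $1<p<p_c$, then $T(\ve)<\infty$ for every $\ve>0$. If moreover $p>(n+\rho)/(n+\rho-1)$, then
$$\lim_{\ve\to0}\frac{\log T(\ve)}{\log(1/\ve)}=\frac1\gamma .$$
\end{thm}

Our main result is the counterpart of this theorem.

\begin{thm}\label{glob}
Let $n\ge2$ and $p>p_c$. If $n\ge5$, assume also that $p<(n+3)/(n-1)$. Then for any $f_0,f_1\in C_0^\infty(\R^n)$ there is $\ve_0>0$ such that \eqref{eq}--\eqref{data} has a global solution for $0<\ve\le\ve_0$.
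\end{thm}

In the setting of \cite{GKW} we have $n=3$, $\mu=\nu=2$ and $\rho=1$. Hence $p_c=p_0(5)$ and $1/\gamma=p(p-1)/(1+3p-2p^2)$. For $n=3$ and $V=0$ we obtain $p_c=p_0(3+\mu)$ if $\mu\le1$, and $p_c=2$ if $\mu\ge1$.

Theorem \ref{glob} follows from a linear estimate. We write $\cE F$ for the solution of $Pu=F$ which vanishes in the past, and $q'$ for the exponent dual to $q$.

\begin{thm}\label{str}
Let $2<q<\infty$ and $\theta=1-2/q$. Suppose that
\begin{equation}\label{par}
\begin{gathered}
\frac{n-1}2<m<\frac{n-1+\mu}2,\qquad m+\kappa<n-1+\rho,\\
\max\Big\{\frac1q,\frac{(n-1)\theta}2\Big\}<\kappa<\frac2q,
\end{gathered}
\end{equation}
and put $a=m-n/q$, $b=\kappa-1/q$, $a_*=m+\kappa+1-n/q'$. Then for every $\delta>0$ and all $F\in C_0^\infty(\R^{1+n})$ supported in $\tau\ge1$,
\begin{equation}\label{main}
\|\jb x^a\jb\tau^b\cE F\|_{L^q(\R^{1+n})}\le C\|\jb x^{a_*+\delta}\jb\tau^{1/q+\delta}F\|_{L^{q'}(\R^{1+n})}.
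\end{equation}
\end{thm}

\section{Blow-up}

Here we assume the hypotheses of Theorem \ref{blow}. Let $H_j=-\Delta+V+j(1+D)$ for $j=0,1$, and fix a small $\eta>0$.

\begin{lm}\label{test}
For large $M$ there are positive solutions of $H_j\psi_j=0$ in $r<M$ such that, uniformly in $M$, $\psi_j\sim1$ for $r\le R_0$ and
$$M^{-2\eta}\jb x^\rho\lesssim\psi_0\lesssim M^{2\eta}\jb x^\rho,\qquad\psi_1\lesssim M^{2\eta}e^r\jb x^{(\mu-n+1)/2}.$$
\end{lm}

\begin{proof}
Let $\sigma=\max\{\rho-\eta,0\}$ and put
$$h_0^+=r^{\rho+\eta},\quad h_0^-=(r/K)^\sigma+(r/K)^{-\sigma},\quad h_1^\pm=e^rr^{(\mu-n+1)/2\pm\eta}.$$
We have
\begin{align*}
H_0r^s&=r^{s-2}\big(r^2V-s(s+n-2)\big),\\
H_1(e^rr^s)&=e^rr^{s-1}\big(rD-2s-n+1+O(1/r)\big).
\end{align*}
So for large $K$ we get $H_jh_j^+\le0\le H_jh_j^-$ in $r\ge K$. Extended by the constant $2$, the function $h_0^-$ is a $C^1$ supersolution on all of $\R^n$.

Let $\psi_j$ be the solution with a constant boundary value $B_j$ on $r=M$, normalized by $\psi_j(0)=1$. It is positive, and $\psi_j\sim1$ on fixed balls by Harnack's inequality. The subsolution $h_j=h_j^+/h_j^+(K)-h_j^-/h_j^-(K)$ vanishes at $r=K$ and is comparable to $h_j^+$ for $r\ge2K$. The maximum principle gives
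\begin{equation}\label{sub}
\psi_j\ge B_jh_j/h_j(M)\quad\mbox{for }K\le r\le M.
\end{equation}
Taking $r=2K$, we find $B_j\lesssim h_j^+(M)$. Comparison with $h_j^-$ then gives the upper bounds. Finally, $\psi_0\le B_0h_0^-/h_0^-(M)$ in the whole ball. At $x=0$ this shows $B_0\gtrsim M^{\rho-\eta}$, and \eqref{sub} gives the lower bound.
\end{proof}

Suppose that a solution exists on $[0,T)$ with $T$ large. Take $M=T+R_0+1$ and $\Psi_j=e^{-jt}\psi_j\chi(t/T)^{2p'}$. These functions can be used in \eqref{weak} because of the support of $U$. Since $P^*(e^{-jt}\psi_j)=0$, the functions $P^*\Psi_j$ vanish for $t\le T/2$, and
$$|P^*\Psi_0|\lesssim T^{-1}\jb x^{-1}\psi_0\,\chi(t/T)^{2p'/p},\quad|P^*\Psi_1|\lesssim T^{-1}e^{-t}\psi_1\,\chi(t/T)^{2p'/p}.$$
Put $I=\iint|U|^p\Psi_0$. From \eqref{weak} with $\Psi_0$ and the inequalities of H\"older and Young,
$$\ve+I\lesssim T^{1-p'}\int_{r<M}\jb x^{-p'}\psi_0\,dx\lesssim T^{1-p'+\max\{n+\rho-p',0\}+3\eta}.$$
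If $p'\ge n+\rho$, this bounds $T$. Otherwise it reads
\begin{equation}\label{fuj}
\ve+I\lesssim T^{n-1+\rho-2/(p-1)+3\eta}.
\end{equation}
In that case \eqref{weak} with $\Psi_1$, Lemma \ref{test} and \eqref{fuj} yield
\begin{align*}
\ve&\lesssim T^{-1}I^{1/p}\Big(\int_{T/2}^T\int_{r\le t+R_0}\psi_0^{-p'/p}(e^{-t}\psi_1)^{p'}dx\,dt\Big)^{1/p'}\\
&\lesssim I^{1/p}\,T^{-1-\rho/p+(\mu-n+1)/2+n/p'+4\eta}
\lesssim T^{(n-1+\mu)/2+1/p-2/(p-1)+7\eta}.
\end{align*}
Together with \eqref{fuj} this gives $\ve\lesssim T^{-\gamma+7\eta}$. We have proved the blow-up and the upper bound in Theorem \ref{blow}. The lower bound is proved at the end of Section 6.

\section{Estimates for a fixed frequency}

Let $m$ be as in \eqref{par} and put $k=2m-n+1\in(0,\mu)$. The Fourier transform in $t$ turns $P$ into $P(\xi)=-\Delta-\xi^2+i\xi D+V$. For $\lambda\in2^{\mathbb Z}$ we set
\begin{gather*}
\ell=\max\{1,1/\lambda\},\qquad r_\ell=(r^2+\ell^2)^{1/2},\qquad\cH=\jb x^{1/2}L^2,\\
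\|u\|_X=\|r_\ell^{k/2}\jb x^{-1/2}u\|_{L^2},\qquad\|f\|_Y=\|r_\ell^{k/2}\jb x^{1/2}f\|_{L^2}.
\end{gather*}
The norms are taken over $\R^n$ or $\R^{1+n}$ according to the context. Note that $\lambda\ell\ge1$ and $r_\ell\ge\jb x$. All constants are independent of $\lambda$.

\begin{lm}\label{res}
If $\lambda/8\le|\xi|\le8\lambda$, $v\in\cH$ and $P(\xi)v=f$, then
$$\lambda\|v\|_X+\|r_\ell^{(k-1)/2}(|\nabla v|+V^{1/2}|v|)\|_{L^2}\lesssim\|f\|_Y.$$
\end{lm}

\begin{proof}
Let $N=\|f\|_Y<\infty$. For a real Lipschitz function $W$ of compact support,
\begin{align}
\xi\int WD|v|^2&={\rm Im}\int(Wf-\nabla W\cdot\nabla v)\bar v,\label{im}\\
\int W(|\nabla v|^2+V|v|^2-\xi^2|v|^2)&={\rm Re}\int(Wf-\nabla W\cdot\nabla v)\bar v.\label{re}
\end{align}
By \eqref{re} with $W=\jb x^{-1}\chi(r/M)^2$ and $M\to\infty$, we have $\nabla v\in\cH$. This allows us to use the non-compactly supported weights below. First, \eqref{im} with $W=1$ gives $\lambda\|\jb x^{-1/2}v\|_{L^2}\lesssim\|\jb x^{1/2}f\|_{L^2}$. Hence for every $K$
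\begin{equation}\label{loc}
\lambda\|1_{\{r_\ell\le K\ell\}}v\|_X\le C_KN.
\end{equation}
Next let $W=\min\{r_\ell,M\}^k$, so that $|\nabla W|\le kW/r_\ell$, and put
$$I^2=\xi^2\int WD|v|^2,\quad A^2=\xi^2\int\frac W{r_\ell}|v|^2,\quad B^2=\int\frac W{r_\ell}(|\nabla v|^2+V|v|^2).$$
Fix $k'\in(k,\mu)$. For large $K$ we have $D\ge k'/r_\ell$ and $1/r_\ell\le\lambda/K$ when $r_\ell\ge K\ell$. We use \eqref{im} with $W$, \eqref{re} with $W/r_\ell$, and \eqref{loc} for the region $r_\ell\le K\ell$. This gives
\begin{gather*}
I^2\le kAB+CNI,\qquad k'A^2\le I^2+C_KN^2,\\
B^2\le A^2+CNI+CB(A/K+C_KN).
\end{gather*}
Therefore
$$I^2\le\frac k{k'}\Big(1+\frac CK\Big)I^2+C_K(N^2+N^{1/2}I^{3/2}),$$
with $C$ independent of $K$. For large $K$ we conclude that $I+B\lesssim N$, and we let $M\to\infty$.
\end{proof}

We say that a function has \emph{frequency} $\lambda$ if its Fourier transform in $t$ is supported in $\lambda/4\le|\xi|\le4\lambda$. Let $\Pi_\lambda=\varphi(-i\partial_t/\lambda)$ be a Littlewood--Paley decomposition, with $\varphi$ even and supported in $1/2<|\xi|<2$.

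For $F\in C_0^\infty$ the energy identity gives $\partial_t\cE F\in\cH$. By density, Plancherel's theorem and Lemma \ref{res}, for every $f\in Y$ of frequency $\lambda$ there is a unique $u\in\cH$ of frequency $\lambda$ with $Pu=f$. We denote it by $\cE f$. Then $\cE\Pi_\lambda F=\Pi_\lambda\cE F$.

\begin{lm}\label{cone}
If $f$ has frequency $\lambda$ and $0<\delta<1/2$, then
$$\lambda\|\jb{\tau/\ell}^{1/2-\delta}\cE f\|_X\lesssim\|\jb{\tau/\ell}^{1/2+\delta}f\|_Y.$$
\end{lm}

\begin{proof}
We may assume that $f$ is real. Let $u=\cE f$, let $N$ be the right hand side, and put $L=\partial_t+\partial_r$, $\underline L=\partial_t-\partial_r$. We first show that
\begin{equation}\label{flux}
\|\jb{\tau/\ell}^{-1/2-\delta}Lu\|_Y\lesssim\ell N.
\end{equation}
Choose $K\ge1$ with $rD\ge k$ for $r\ge K$. Define $g$ by $g'(s)=-\jb s^{-1-2\delta}$ and $\inf g=1$, and set
$$W=\Big(1-\chi\Big(\frac r{2K\ell}\Big)\Big)\min\{r,M\}^{k+1},\quad\alpha=g\Big(\frac\tau\ell\Big)W,\quad\beta=\frac\alpha2\Big(\frac{n-1}r+D\Big).$$
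We multiply $Pu=f$ by $\alpha Lu+\beta u$ and integrate over $\R^{1+n}$. Since $2\partial_t=L+\underline L$, the terms containing $Lu\,\underline Lu$ cancel by the choice of $\beta$. Writing $\nabla'$ for the angular part of the gradient, we obtain
\begin{align*}
&\frac12\iint(D\alpha-\underline L\alpha)(Lu)^2+\frac12\iint\Big(\frac{2\alpha}r+D\alpha-L\alpha\Big)|\nabla'u|^2\\
&\quad=\iint(f-Vu)(\alpha Lu+\beta u)-\iint u\,(\beta Du_t+\nabla\beta\cdot\nabla u-\beta_tu_t).
\end{align*}
For fixed $M$ this is justified by a spatial cut-off. Its error terms tend to zero by Lemma \ref{res}, and the positive term containing $g'$ converges monotonically.

On the left, $-\underline L\alpha\ge2\ell^{-1}|g'|W$. The coefficient of $|\nabla'u|^2$ is non-negative for $r\ge2K\ell$ and is $O(\ell^k)$ elsewhere. On the right, when the derivatives of $\beta$ fall on $g$, they produce only $Lu$. So the integrand on the right is supported in $r\ge K\ell$ and is bounded by a constant times
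$$W|f||Lu|+\ell^{-1}|g'|Wr^{-1}|u||Lu|+r^k|f||u|+r^{k-1}|u|(|\nabla_{t,x}u|+r^{-1}|u|).$$
We apply the Cauchy--Schwarz inequality to the first two terms and absorb the parts containing $Lu$. All remaining integrals are $O(\ell N^2)$ by Lemma \ref{res}. Thus $\iint|g'|W(Lu)^2\lesssim\ell^2N^2$. We let $M\to\infty$ and use Lemma \ref{res} for $r\le2K\ell$. This proves \eqref{flux}.

Now let $\omega$ be the convolution of $\min\{\jb\cdot,M\}^{1/2-\delta}$ with a fixed non-negative Schwartz function of integral one whose Fourier transform is supported in $[-1/8,1/8]$. Uniformly in $M$,
$$\omega\sim\min\{\jb\cdot,M\}^{1/2-\delta},\qquad|\omega'|\lesssim\jb\cdot^{-1/2-\delta},\qquad|\omega''|\lesssim1.$$
Evaluate $\omega$ at $(t-r_\ell)/\ell$, which differs from $\tau/\ell$ by at most one. Then $\omega u\in\cH$ has time spectrum in $\lambda/8\le|\xi|\le8\lambda$. Since $1-|\nabla r_\ell|^2=\ell^2/r_\ell^2$,
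$$|[P,\omega]u|\lesssim\ell^{-1}\jb{\tau/\ell}^{-1/2-\delta}|Lu|+r_\ell^{-1}|\nabla u|+\ell^{-1}\jb x^{-1}|u|.$$
By \eqref{flux} and Lemma \ref{res}, $\|P(\omega u)\|_Y\lesssim N$. We apply Lemma \ref{res} to $\omega u$ and let $M\to\infty$.
\end{proof}

Let $Z$ stand for the vector fields $x_i\partial_j-x_j\partial_i$ and $\ell\partial_i$.

\begin{lm}\label{sob}
Fix $c>0$. Let $f$ have frequency $\lambda$, and assume that either $c\ell\le1$ or $f=0$ for $r<c\ell$. Then for every $\sigma\ge1$
$$r_\ell^m|\cE f|\lesssim\lambda^{-1/2}\sigma^{(n-1)/2}\sum_{|\alpha|\le n}\sigma^{-|\alpha|}\|Z^\alpha f\|_Y.$$
\end{lm}

\begin{proof}
Let $u=\cE f$ and let $N$ be the sum on the right. Suppose first that $c\ell\le1$. The fields $Z$ commute with $\Delta$, and
\begin{equation}\label{comm}
|Z^\alpha D|+\lambda^{-1}|Z^\alpha V|\lesssim r_\ell^{-1}.
\end{equation}
By induction on $|\alpha|$, using difference quotients and Lemma \ref{res},
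$$\|PZ^\alpha u\|_Y+\lambda\|Z^\alpha u\|_X+\|r_\ell^{(k-1)/2}\nabla Z^\alpha u\|_{L^2}\lesssim\sigma^{|\alpha|}N.$$
The energy identity with the weight $r_\ell^k$ and the frequency localization then give
$$\sup_t\|r_\ell^{k/2}(\lambda|Z^\alpha u|+|\nabla Z^\alpha u|)\|_{L^2(\R^n)}\lesssim\sigma^{|\alpha|}N.$$
Given $x$, choose $x_0$ with $|x_0|=\ell$ and $s:=|x-x_0|=|x|+\ell$. The trace inequality on the shell $s<|x'-x_0|<2s$, with $1/s\le\lambda$, yields
$$s^{n-1+k}\int_{S^{n-1}}|Z^\alpha u(t,x_0+s\omega)|^2d\omega\lesssim\lambda^{-1}\sigma^{2|\alpha|}N^2.$$
Rotations about $x_0$ are combinations of the $Z$ with bounded constant coefficients. The Sobolev inequality on caps of radius $1/\sigma$ finishes this case.

Suppose next that $c\ell>1$ and $f=0$ for $r<c\ell$. Then $\lambda=1/\ell$. In this ball Kato's inequality gives $\Delta|\hat u|\ge-\xi^2|\hat u|$. By the local bound for subsolutions and Lemma \ref{res}, for $r\le c\ell/2$,
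$$|u|\lesssim\lambda^{1/2}\ell^{-n/2}\|u\|_{L^2(r<c\ell)}\lesssim\lambda^{-1/2}\ell^{-m}N.$$
For $r\ge c\ell/2$ we apply the first argument to $\zeta u$, where $\zeta=1-\chi(2r/(c\ell))$. This is possible because \eqref{comm} holds on the support of $\zeta$, and because interior elliptic estimates at scale $\ell$ give $\|Z^\alpha[P,\zeta]u\|_Y\lesssim\lambda\|u\|_X\lesssim N$.
\end{proof}

\section{Weighted Strichartz estimate}

In this section we prove Theorem \ref{str}. By \eqref{par}, $0<b<1/q$ and $q<2(n+1)/(n-1)$. We take $\delta>0$ small. Let $R\ge1$ be dyadic, and let $F$ be supported in $\tau\ge1$, $R\le\jb x\le4R$. We say that an operator $\cT$ \emph{has bound} $M$ if, for all such $F$,
$$\|\jb x^a\jb\tau^b\cT F\|_{L^q}\lesssim M\|\jb\tau^{1/q+\delta}F\|_{L^{q'}}.$$
Since $\delta$ is arbitrary, it suffices to show that $\cE$ has bound $R^{a_*+3\delta}$.

We need two elementary facts. First, suppose that
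\begin{equation}\label{two}
\|\jb{\tau/\ell}^{1/2-\delta}\cT F\|_X\lesssim M_0\|\jb\tau^{1/2+\delta}F\|_{L^2},\qquad r_\ell^m|\cT F|\lesssim M_1\|F\|_{L^1}.
\end{equation}
We have $(k-1)/q+\theta m=a$ and $b\le(1-2\delta)/q$. So Stein's interpolation theorem with weights shows that
\begin{equation}\label{int}
\cT\mbox{ has bound }\ell^bM_0^{2/q}M_1^\theta.
\end{equation}
Second, if $|K(t)|\le\lambda\jb{\lambda t}^{-3}$, then
\begin{equation}\label{bern}
\|\jb{t/\ell}^{1/2+\delta}K*g\|_{L^2(\R)}\lesssim\ell^{-1/2}\|\jb t^{1/2+\delta}g\|_{L^2(\R)}.
\end{equation}
Indeed, convolution with $K$ is bounded for the weight on the left. This handles the case $\ell=1$ and the part of $g$ in $|t|>\ell$. If $\ell>1$, the remaining part is estimated through $\|g\|_{L^1}$.

Let $E(t-t',x,y)$ be the kernel of $\cE$. We write $\cE=\cN+\cF$, where $\cN$ has the kernel $\chi(2t/R)E(t,x,y)$. Put $\Lambda=\lambda R$. With a small constant $c_0$ to be chosen in Lemma \ref{low},
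\begin{equation}\label{dec}
\cE F=\sum_{\Lambda\ge c_0}\Pi_\lambda\cN F+\sum_{\Lambda\ge c_0}\Pi_\lambda\cF F+\sum_{\Lambda<c_0}\Pi_\lambda\cE F.
\end{equation}
We shall bound the three sums. This also justifies \eqref{dec}: the difference of the two sides is independent of $t$ and has finite weighted $L^q$ norm on $t<0$, so it vanishes.

For $t\le R/2$ only the coefficients in $\jb x\ge R/2$ matter. After cutting them off elsewhere and dilating by $R$, all their derivatives are bounded uniformly in $R$. Hadamard's construction \cite[Chapter 2]{BGP} gives, for $t\le1/2$,
\begin{equation}\label{had}
R^{n-1}E(Rt,Rx,Ry)=\sum_{j=0}^Jg_j(t,x,y)E_j(t,x-y)+\mathcal R(t,x,y).
\end{equation}
Here $E_j$ is the forward fundamental solution of $(\partial_t^2-\Delta)^{j+1}$. It is a multiple of the homogeneous distribution $(t^2-|x|^2)_+^{j-(n-1)/2}$, in the usual normalization, and $2j\,\partial_tE_j=tE_{j-1}$. The $g_j$ are smooth. The remainder is supported in $|x-y|\le t$, and it is $C^{n+1}$ in $(t,x)$ for large $J$. The $g_j$ solve transport equations along segments, and $P\mathcal R=-(Pg_J)E_J$ for the dilated operator. Hence all bounds are uniform in $R$ and $y$.

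\begin{lm}
The first sum in \eqref{dec} has bound $R^{a_*+3\delta}$.
\end{lm}

\begin{proof}
For fixed $x$, $\jb\tau^{bq}$ is an $A_q$ weight in $t$. So averages in time and the operator $\sum_{\Lambda\ge c_0}\Pi_\lambda$ are uniformly bounded for this weight, and it suffices to estimate $\cN$. Since $q'<q$, we may assume that $F$ is supported in $iR\le t\le(i+1)R$. Then $\cN F$ is supported in
$$\Sigma=\{iR\le t\le(i+2)R,\ R/2\le\jb x\le5R,\ \tau\ge1\}.$$
As $a_*-a=\kappa+1-n\theta$, we must prove for $u=\cN F$ that
\begin{equation}\label{near}
\|\jb\tau^bu\|_{L^q(\Sigma)}\lesssim R^{\kappa+1-n\theta+3\delta}\|\jb\tau^{1/q+\delta}F\|_{L^{q'}}.
\end{equation}

We use \cite[Theorem 1.2]{GLS}: if $F$ is supported in $\tau\ge1$, $2\le q\le2(n+1)/(n-1)$, $\gamma_1<(n\theta-1)/2$ and $\gamma_2>1/q$, then
$$\|(t^2-r^2)^{\gamma_1}E_0*F\|_{L^q}\lesssim\|(t^2-r^2)^{\gamma_2}F\|_{L^{q'}}.$$
Take $\gamma_1=(n\theta-1)/2-\delta$ and $\gamma_2=1/q+\delta$. Then $\gamma_1<b$ by \eqref{par}. If $i\le20$, then $t+r\sim R$ and $\tau\lesssim R$ on $\Sigma$. We obtain \eqref{near} for $u=E_0*F$, because $b+\gamma_2-2\gamma_1=\kappa+1-n\theta+3\delta$. If $i>20$, we translate in time to $i=20$. This changes the two weights by factors comparable to $i^b$ and $i^{1/q+\delta}$, which is harmless.

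The estimate \eqref{near} persists if the kernel is multiplied by a smooth function of $((t-t')/R,x/R,y/R)$. Indeed, after a cut-off, such a function is an absolutely convergent superposition of products of exponentials. The identity $2j\,\partial_tE_j=tE_{j-1}$ and the boundedness of time averages now give \eqref{near} for $R^{-2j}E_j$ by induction. This covers the sum in \eqref{had}.

The remainder has a kernel of size $O(R^{1-n})$. For it \eqref{near} follows from
\begin{gather*}
\|F\|_{L^1}\lesssim R^{n/q}(1+i)^{-1/q}\|\jb\tau^{1/q+\delta}F\|_{L^{q'}},\\
\|\jb\tau^b\|_{L^q(\Sigma)}\lesssim R^{\kappa+n/q}(1+i)^b.\qedhere
\end{gather*}
\end{proof}

The next lemma is proved in the appendix.

\begin{lm}\label{ker}
If $\Lambda\ge c_0$, then
$r_\ell^m|\Pi_\lambda\cF F|\lesssim R^{k/2}\lambda^{(n-1)/2}\Lambda^\delta\|F\|_{L^1}$.
\end{lm}

\begin{lm}
The second sum in \eqref{dec} has bound $R^{a_*+\delta}$.
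\end{lm}

\begin{proof}
Here $\ell\lesssim R$. By Lemma \ref{cone} and \eqref{bern}, $\Pi_\lambda\cE$ satisfies the first inequality in \eqref{two} with
$$M_0=\lambda^{-1}\ell^{-1/2}R^{(k+1)/2}.$$
The same holds for $\Pi_\lambda\cN$. To see this, write $\chi(2t/R)=\chi_1+\chi_2$, where $\hat\chi_1$ is supported in $|\eta|\le\lambda/4$, $\|\hat\chi_1\|_{L^1}\lesssim1$, and $|\chi_2(t)|\lesssim\Lambda^{-N}\jb{t/R}^{-N}$ for every $N$.

The contribution of $\chi_1$ is a superposition of the functions $e^{i\eta t}\cE(e^{-i\eta t}\Pi_\lambda F)$, to which Lemma \ref{cone} applies. For $\chi_2$, let $E(t)$ be the operator with kernel $E(t,x,y)$. The energy inequality gives
$$\|\jb x^{-1/2}E(t)g\|_{L^2}^2\lesssim\|E(t)g\|_{L^2}\|\nabla E(t)g\|_{L^2}\le t\|g\|_{L^2}^2.$$
On the support of the kernel, $r_\ell\lesssim R+t$ and $\tau$ changes by at most $2t$. Moreover $\jb{t/\ell}\lesssim\Lambda\jb{t/R}$. Hence the contribution of $\chi_2$ is controlled by \eqref{bern} and
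$$\int_0^\infty|\chi_2(t)|(R+t)^{(k+1)/2}\jb{t/\ell}^{1/2}dt\lesssim\lambda^{-1}R^{(k+1)/2}.$$

By subtraction, Lemma \ref{ker} and \eqref{int}, $\Pi_\lambda\cF$ has bound
$$R^{k/2+1/q}\Lambda^{\theta\delta}\times\begin{cases}\lambda^{(n-1)\theta/2-2/q}&(\lambda\ge1),\\ \lambda^{(n-1)\theta/2-\kappa}&(c_0/R\le\lambda\le1).\end{cases}$$
Both powers of $\lambda$ are negative by \eqref{par}. Summing, and using $k/2+1/q+\kappa-(n-1)\theta/2=a_*$, we obtain the assertion.
\end{proof}

\begin{lm}\label{low}
If $c_0$ is small, the third sum in \eqref{dec} has bound $R^{a_*}$.
\end{lm}

\begin{proof}
Now $\ell=1/\lambda$. If $\rho>0$, choose $\rho'\in(0,\rho)$ with $m+\kappa<n-1+\rho'$. If $\rho=0$, put $\rho'=0$. Let $B=\{r<c\ell\}$ with $c$ small.

For complex $\xi$ with $|\xi|\le4\lambda$ we have $|i\xi D-\xi^2|\lesssim\lambda/r$ on $B$. The Dirichlet Green function of $-\Delta+V$ on $B$ is $O(\cG(x-y))$, where $\cG(z)=\lambda^{-\delta}|z|^{2-n-\delta}$. One of $|x-z|$ and $|z-y|$ is at least $|x-y|/2$, so
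$$\int_B\cG(x-z)\frac\lambda{|z|}\cG(z-y)\,dz\lesssim c^{1-\delta}\cG(x-y).$$
For small $c$, a Neumann series therefore gives the Dirichlet Green function $G(\xi,x,y)$ of $P(\xi)$ on $B$. It is holomorphic in $\xi$, and $|G|\lesssim\cG(x-y)$.

For $K$ large and $R\le\jb y\le4R$ we also have
\begin{equation}\label{bar}
|G(\xi,x,y)|\lesssim\Lambda^{-\delta}R^{\rho'}r^{2-n-\rho'}\quad\mbox{for }KR\le r\le c\ell.
\end{equation}
This is already known if $\rho'=0$. If $\rho'>0$, $K$ is large and $c$ is small, then $V-|i\xi D-\xi^2|\ge\rho'(\rho'+n-2)/r^2$ in this region. By Kato's inequality, $|G|$ is a subsolution of $-\Delta+\rho'(\rho'+n-2)/r^2$ there. Comparison with the solution $r^{2-n-\rho'}$ proves \eqref{bar}. We take $c_0=c/(8K)$.

Let $\cT_1$ have the kernel
$$\frac1{2\pi}\int e^{it\xi}\varphi(\xi/\lambda)\,\chi(2r/(c\ell))\,G(\xi,x,y)\,d\xi.$$
By Cauchy's estimates, this kernel is $O(\lambda\jb{\lambda t}^{-3}\sup_\xi|G|)$. Interpolating \eqref{bern} with the trivial $L^1\to L^\infty$ bound, we see that the convolution in time contributes a factor $\ell^{b-1/q'}=\ell^{\kappa-1}$. Here we used $|x|,|y|\le\ell$ to compare the weights.

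It remains to estimate the operator from $L^{q'}_y$ to $L^q_x$ with kernel $\jb x^a\sup_\xi|G|$. For $r\le KR$ we use Young's inequality, noting that $\cG\in L^{q/2}_{loc}$ and $a+n/q>0$. For $r\ge KR$ we use \eqref{bar} and H\"older's inequality. The resulting norm is
$$O\big(R^{a+2-n\theta}\Lambda^{-2\delta}(1+\Lambda^{n-2+\rho'-m})\big).$$
Hence $\cT_1$ has bound $R^{a_*}\Lambda^{-2\delta}(\Lambda^{1-\kappa}+\Lambda^{n-1+\rho'-m-\kappa})$.

Next, $P\cT_1F=\Pi_\lambda F-\mathcal SF$, where the kernel $e$ of $\mathcal S$ comes from the commutator with the cut-off. It has frequency $\lambda$ and is supported in $c\ell/4\le r\le c\ell/2$. By \eqref{bar} and interior elliptic estimates,
$$|Z^\alpha e(t,x,y)|\lesssim\lambda^{n+1}\Lambda^{\rho'-\delta}\jb{\lambda t}^{-3}.$$
We have $\Pi_\lambda\cE=\cT_1+\cE\mathcal S$. Lemma \ref{cone} with \eqref{bern}, and Lemma \ref{sob} with $\sigma=1$, show that $\cE\mathcal S$ satisfies \eqref{two} with
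$$M_0=\ell^{m+3/2-n}R^{n/2}\Lambda^{\rho'-\delta},\qquad M_1=\ell^{m+1-n}\Lambda^{\rho'-\delta}.$$
By \eqref{int}, it has bound $R^{a_*}\Lambda^{n-1+\rho'-m-\kappa-\delta}$.

All the powers of $\Lambda$ obtained are positive for small $\delta$, so we can sum over $\Lambda<c_0$.
\end{proof}

This completes the proof of Theorem \ref{str}.

\section{Small data global existence}

By density and a translation in time, \eqref{main} holds for all $F$ supported in $\{t\ge0,\ r\le t+R_0\}$ with finite right hand side. For functions with this support we put
$$\|U\|=\|\jb x^a\jb\tau^bU\|_{L^q((0,\infty)\times\R^n)}.$$

Let $U_0$ solve $PU_0=0$ with data $(f_0,f_1)$. Then $\chi(t)U_0$ is a compactly supported $L^q$ function, since $H^1\subset L^q$. Also $(1-\chi(t))U_0=-\cE[P,\chi]U_0$, and $[P,\chi]U_0$ is a compactly supported $L^2$ function. Hence
\begin{equation}\label{hom}
\|U_0\|\lesssim\|f_0\|_{H^1}+\|f_1\|_{L^2}.
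\end{equation}
A fixed point of $U\mapsto\ve U_0+\cE|U|^p$ satisfies \eqref{weak}. When $q=p+1$ we have $pq'=q$ and
\begin{equation}\label{id}
pb-1/q=p\kappa-1,\qquad pa-a_*=(p-1)m-\kappa-1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{glob}]
Suppose first that $p_c<p<(n+3)/(n-1)$. Take $q=p+1$, so that $\theta=(p-1)/(p+1)$, and put
$$m_0=\max\Big\{\frac{n-1}2,\frac1{p\theta}\Big\}.$$
The inequalities $p>p_0(n+\mu)$, $p>1+2/(n-1+\rho)$ and $p<(n+3)/(n-1)$ give, respectively,
$$m_0<\frac{n-1+\mu}2,\qquad(1+\theta)m_0<n-1+\rho,\qquad\theta m_0<\frac2q.$$
Thus \eqref{par} holds for $m$ slightly larger than $m_0$ and $\kappa=\theta m$. Both quantities in \eqref{id} then equal $p\kappa-1>0$. By \eqref{main} with $\delta=p\kappa-1$ and H\"older's inequality,
$$\|\cE(|U|^p-|\widetilde U|^p)\|\lesssim(\|U\|+\|\widetilde U\|)^{p-1}\|U-\widetilde U\|.$$
With \eqref{hom}, the contraction principle gives a global solution for small $\ve$.

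Now let $n\le4$ and $p\ge(n+3)/(n-1)$. Choose $p_1$ with $p_0(n)<p_1<(n+3)/(n-1)$, and use the norm constructed above for $p_1$. Then $p_1>2$, $q=p_1+1>3$, and $a>0$ because $m(q-2)>1$. Suppose that $U$ has the data \eqref{data} and
\begin{equation}\label{ball}
\sum_{j\le2}\|\partial_t^jU\|+\|U\|_{L^\infty}\le C_1\ve\le1.
\end{equation}
Then $F=|U|^p$ satisfies $|\partial_t^jF|\lesssim(|U|+|U_t|+|U_{tt}|)^{p_1}$ for $j\le2$. The difference $\partial_t^j\cE F-\cE\partial_t^jF$ solves the homogeneous equation, with data formed from $F(0)$ and $F_t(0)$. These data are $O(\ve^p)$ in $H^1\times L^2$.

So $\widetilde U=\ve U_0+\cE F$ satisfies $\|\partial_t^j\widetilde U\|\le C\ve+C(C_1\ve)^{p_1}$ for $j\le2$. The equation gives a bound of the same form for $\Delta\widetilde U$ in $L^q$, and hence for $\widetilde U$ in $W^{2,q}((0,\infty)\times\R^n)$. This space embeds in $L^\infty$ because $2q>n+1$. Thus \eqref{ball} is preserved by the iteration if $C_1$ is large and $\ve$ is small. The iterates converge in $\|\cdot\|$ as before, with $p_1$ in place of $p$, and the limit is a global solution.
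\end{proof}

\begin{proof}[End of the proof of Theorem \ref{blow}]
Let $(n+\rho)/(n+\rho-1)<p<p_c$. Then $d-1/p>(n-1)/2$. Also $p<p_0(n)$, so $(n-1)\theta/2<1/p$ for $q=p+1$. Hence \eqref{par} holds with $\kappa=1/p$ and $m=d-1/p-\delta$. By \eqref{id}, $pb=1/q$ and $a_*-pa=(p-1)(\gamma+\delta)$.

On $0\le t\le T$ with $T\ge1$, we have $\jb x+\jb\tau\lesssim T$. So the Lipschitz estimate above holds with the additional factor $T^{(p-1)\gamma+(p+1)\delta}$. A solution exists as long as $\ve^{p-1}$ times this factor is small. Since $\delta>0$ is arbitrary, the lower bound follows.
\end{proof}

\appendix
\section{Proof of Lemma \ref{ker}}

We dilate by $R$ and keep the names $P$, $D$, $V$, $E$, $Z$ for the dilated objects. The frequency becomes $\Lambda\ge c_0$, the length $\ell$ becomes $l=\max\{1/R,1/\Lambda\}\lesssim1$, and $|y|\le4$. Since $m+1-n+(n-1)/2=k/2$, we have to prove
\begin{equation}\label{goal}
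r_l^m\,|\Pi_\Lambda((1-\chi(2t))E)|\lesssim\Lambda^{(n-1)/2+\delta}.
\end{equation}
By Lemma \ref{sob} and Plancherel's theorem, a source $f$ of frequency $\Lambda$ satisfying the hypothesis of that lemma contributes to the left hand side at most
\begin{equation}\label{err}
C\sigma^{(n-1)/2}\sum_{|\alpha|\le n}\sigma^{-|\alpha|}\sup_\xi\|r_l^{(k+1)/2}Z^\alpha\hat f(\xi)\|_{L^2(\R^n)}.
\end{equation}

Use polar coordinates $x=y+s\omega$. The function $(1-\chi(2t))E$ is the forward solution with source $e=-[P,\chi(2t)]E$, which is supported in $1/4\le t\le1/2$, $s\le t$. There $E_j$ is smooth for $s\le1/5$. Elsewhere it is a smooth multiple of $(t-s)_+^{j-(n-1)/2}$. So \eqref{had} gives, for $|\xi|\sim\Lambda$,
$$\hat e=e^{-i\xi s}s^{-(n-1)/2}A+e_1.$$
Here $A$ is supported in $1/8\le s\le1/2$ and $|\partial_x^\alpha A|\lesssim\Lambda^{(n-1)/2}$ for all $\alpha$. The term $e_1$ is supported in $s\le1/2$ and is bounded in $C^n$.

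The construction below cannot resolve the coefficients at distances from the origin much smaller than $\Lambda^{-1/2}$, so we cut out such a ball. Put
$$h=\max\{1/R,\ \tfrac1{16}(1+\Lambda)^{-1/2+\delta/n}\},$$
so that $l\lesssim h\le1$ and $\Lambda h^2\gtrsim\Lambda^{2\delta/n}$. If $h=1/R$, let $\zeta=1$, $D_h=D$ and $V_h=V$. If $h>1/R$, let $\zeta=1-\chi(r/(2h))$, and let $D_h$, $V_h$ be $D$, $V$ multiplied by $1-\chi(r/h)$. In both cases $\zeta=1$ on the support of $e$, the coefficients are unchanged on the support of $\zeta$, and
$$|\partial^\alpha D_h|+(h+r)|\partial^\alpha V_h|\lesssim(h+r)^{-1-|\alpha|},\qquad hs\lesssim h+r.$$
The operator $P_h(\xi)$ with these coefficients satisfies
\begin{gather*}
P_h(\xi)\big(e^{-i\xi s}s^{-(n-1)/2}B\big)=e^{-i\xi s}s^{-(n-1)/2}\big(i\xi(2\partial_s+D_h)B+QB\big),\\
Q=-\partial_s^2+s^{-2}\big(\tfrac14(n-1)(n-3)-\Delta_\omega\big)+V_h.
\end{gather*}

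Write $B\in S(M)$ if $B=0$ for $s\le1/8$ and
$$|(s\partial_s)^i\nabla_\omega^jB|\le C_{i,j,k'}Mh^{-i-j}s^{-k'/2}\quad\mbox{for all }i,j\ge0\mbox{ and }k'<\mu.$$
Then $Q$ maps $S(M)$ into $s^{-2}S(Mh^{-2})$. Put $\Phi=\frac12\int_{1/8}^sD_h\,ds'$. We have $D_h\ge0$, and $D_h\ge k'/s$ for large $s$. Together with the bounds on $D_h$, this gives for $1/8\le s'\le s$ and $i+j\ge1$
$$e^{\Phi(s')-\Phi(s)}\lesssim(s'/s)^{k'/2},\qquad|(s\partial_s)^i\nabla_\omega^j\Phi|\lesssim h^{-i-j}\log(2+s).$$
Consequently, for $g\in s^{-2}S(M)$, the solution
$$B=\frac1{2i\xi}\int_{1/8}^se^{\Phi(s')-\Phi(s)}g\,ds'$$
of $i\xi(2\partial_s+D_h)B=g$ belongs to $S(M/\Lambda)$. The logarithms are absorbed by the freedom in $k'$. We solve successively with $g=A$ and $g=-QB_{j-1}$, and obtain
$$B_j\in S\big(\Lambda^{(n-3)/2}(\Lambda h^2)^{-j}\big),\qquad j\ge0.$$

Let $v=e^{-i\xi s}s^{-(n-1)/2}\sum_{j\le N}B_j$. Then $\zeta v\in\cH$, and
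\begin{gather*}
P(\xi)(\zeta v)=\hat e-e_1+e_2+e_3,\\
e_2=\zeta e^{-i\xi s}s^{-(n-1)/2}QB_N,\qquad e_3=[-\Delta,\zeta]v.
\end{gather*}
Since $|v|\lesssim\Lambda^{(n-3)/2}s^{-m}$ and $r_l\lesssim s$ on its support, the inverse Fourier transform of $\varphi(\xi/\Lambda)\zeta v$ satisfies \eqref{goal}. By uniqueness in $\cH$, it remains to estimate \eqref{err} for the three errors.

The hypothesis of Lemma \ref{sob} holds for each of them. If $h>1/R$, they vanish for $r<h$, and $h\gtrsim l$. If $h=1/R$, then $R\lesssim\Lambda$, that is, $\ell\lesssim1$.

For $e_1$ we take $\sigma=1$ and obtain $O(1)$. For $e_2$, note that $|Z^\alpha s|\lesssim1$ for $|\alpha|\ge1$ and $s\ge1/8$, and that $1/h\lesssim\Lambda$. Hence
$$|Z^\alpha e_2|\lesssim\Lambda^{|\alpha|+(n-3)/2}h^{-2}(\Lambda h^2)^{-N}s^{-m-2}.$$
With $\sigma=1$ and $N$ large, \eqref{err} is again $O(1)$.

Finally, $e_3$ occurs only if $h>1/R$, and it is supported in $h\le r\le2h$. There the coefficients of $Z$ are $O(h)$, so
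$$|Z^\alpha e_3|\lesssim(\Lambda h)^{|\alpha|}\Lambda^{(n-1)/2}h^{-1}.$$
With $\sigma=1+\Lambda h\sim\Lambda h$, the quantity \eqref{err} is bounded by a constant times
$$(\Lambda h)^{(n-1)/2}\Lambda^{(n-1)/2}h^{(n-1+k)/2}\le\Lambda^{(n-1)/2}(\Lambda h^2)^{(n-1)/2}\lesssim\Lambda^{(n-1)/2+\delta}.$$
This proves \eqref{goal}. \qed

\end{document}
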